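\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ri}{\mathbb{R}\cup\{+\infty\}}
\newcommand{\gs}[1]{|\widetilde\nabla #1|}
\newcommand{\Crit}{\text{\rm -Crit}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{A Short Proof of Thibault-Zagrodny Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The comparison theorem for global slopes on a complete metric space is proved by two applications of Ekeland Variational Principle to the dominating function. Moreau-Rockafellar Theorem is then derived without maximal monotonicity.
\end{abstract}

\section*{Introduction}

Let $f$ and $g$ be proper lower semicontinuous functions on a complete metric space, with $f$ bounded below. Thibault and Zagrodny \cite{TZ} discovered that if the global slope of $f$ dominates that of $g$, then
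$$
    f-\inf f\ge g-\inf g.
$$
Their proof uses countably orderable families. Daniilidis, L\^e and Salas \cite{DLS} recovered determination by the global slope from a theory of abstract descent moduli, using transfinite induction. Ivanov and Zlateva \cite[Theorem~1]{IZ} gave a proof based on Ekeland Variational Principle. They pass to a closed subspace on which both functions are Lipschitz, show that the slope of $f$ survives this restriction, and then perturb $f$ by the logarithm of a distance. This takes five preparatory lemmas.

Here we prove the theorem, in the form given in \cite{IZ}, with no subspace, no perturbation and no calculus of slopes. If the conclusion fails, then after a normalisation there are a point $a$ and a number $r\in(0,1)$ such that $g(a)=0<\inf f$ and the problem
$$
    \begin{cases}
        V(x):=f(x)+\gs f(x)\,\rho(x,a)\to\min\\
        f(x)<rg(x)
    \end{cases}
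$$
has finite value. But a single Ekeland step for $f$ preserves the constraint and lowers $V$ by a fixed amount, which is absurd. Since the variational principle is applied only to $f$, we never need the feasible set to be closed or $V$ to be semicontinuous.

Two of the ingredients are borrowed. Scaling one of the functions and staying in a sublevel set of their difference comes from \cite{DS,IZ}. The Ekeland step whose parameter is a fixed fraction of the current slope is used by L\^e and Tapia-Garc\'ia \cite[Proposition~2.4 and Remark~2.5]{LT}, whose work is the closest to ours. They quote uniqueness from \cite{IZ}, but their construction offers another route to it: iterate the step infinitely many times, sum the resulting series, and identify the limiting value of $g$ by \cite[Lemma~4.2]{TZ}. Our contribution is the function $V$, which replaces the infinite iteration, the series and that lemma by one triangle inequality.

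Section~\ref{sec:def} fixes the notation and Section~\ref{sec:prop} recalls the variational principle. In Section~\ref{sec:res} we prove the main theorem, and also its companion \cite[Theorem~3]{IZ}. Section~\ref{sec:mrt} treats Moreau-Rockafellar Theorem. Local slopes are not considered. The Appendix contains the usual proof of the variational principle, so Sections~\ref{sec:def}--\ref{sec:res} depend on no outside result.

\section{Definitions}\label{sec:def}

Let $(M,\rho)$ be a metric space. A function $f:M\to\Ri$ is \emph{proper} if $\dom f:=\{x:\ f(x)<\infty\}$ is non-empty. Its \emph{global slope} at $x\in\dom f$ is
$$
    \gs f(x):=\sup_{y\neq x}\frac{\max\{f(x)-f(y),0\}}{\rho(x,y)}\in[0,\infty],
$$
with $\sup\varnothing=0$. Thus, for $x\in\dom f$ and $\la\in[0,\infty)$,
\begin{equation}\label{eq:def}
    \gs f(x)\le\la\quad\iff\quad f(x)\le f(y)+\la\rho(x,y),\quad\forall y\in M.
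\end{equation}
As in \cite{IZ}, the points of $\dom f$ satisfying \eqref{eq:def} form the set $\la\Crit f$, and those with finite global slope form the set $\dom\gs f$. Saying that a function has finite slope at $x$ includes saying that it is finite at $x$. Adding a constant to a function does not change its slope.

\section{Properties of the global slope}\label{sec:prop}

Completeness enters only through Ekeland Variational Principle \cite{E}, which in this notation reads as follows.

\begin{prop}[Ekeland]\label{pro:evp}
    Let $(M,\rho)$ be complete and let $f:M\to\Ri$ be lower semicontinuous and bounded below. For all $x\in\dom f$ and $\la>0$ there is $y\in\dom f$ such that
    \begin{equation}\label{eq:evp}
        \gs f(y)\le\la\quad\text{and}\quad f(y)+\la\rho(x,y)\le f(x).
    \end{equation}
\end{prop}

Its first application, with $\la$ large, is standard, cf.\ \cite[Lemma~7]{IZ}.

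\begin{lemm}\label{lem:start}
    Let $M$ and $f$ be as in Proposition~\ref{pro:evp} and let $h:M\to\Ri$ be lower semicontinuous. If $f(x_0)<h(x_0)$ for some $x_0\in M$, then $f(y)<h(y)$ for some $y\in\dom\gs f$.
\end{lemm}
\begin{proof}
    Apply Proposition~\ref{pro:evp} at $x_0$. The resulting point $y$ has finite slope and $\rho(x_0,y)\le(f(x_0)-\inf f)/\la$. So, for large $\la$ it lies in the open neighbourhood $\{z:\ h(z)>f(x_0)\}$ of $x_0$, and then $f(y)\le f(x_0)<h(y)$.
\end{proof}

\section{Results}\label{sec:res}

The second application proves the main theorem.

\begin{theorem}[Thibault-Zagrodny]\label{thm:main}
    Let $f,g:M\to\Ri$ be proper lower semicontinuous functions on a complete metric space $(M,\rho)$. If $f$ is bounded below and
    \begin{equation}\label{eq:hyp}
        \gs g(x)\le\gs f(x),\quad\forall x\in\dom\gs f,
    \end{equation}
    then $g$ is bounded below and
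    \begin{equation}\label{eq:main}
        g(x)-\inf g\le f(x)-\inf f,\quad\forall x\in M.
    \end{equation}
    Equivalently, $\inf_{\dom f}(f-g)\ge\inf f-\inf g$.
\end{theorem}
\begin{proof}
    Write $s:=\gs f$. By \eqref{eq:def}, the assumption \eqref{eq:hyp} says that $g$ is finite on $\dom s$ and
    \begin{equation}\label{eq:cone}
        g(x)\le g(y)+s(x)\rho(x,y),\quad\forall x\in\dom s,\ \forall y\in M.
    \end{equation}
    It suffices to show that $g(x_0)-g(a)\le f(x_0)-\inf f$ for all $x_0\in\dom f$ and $a\in\dom g$. Suppose instead that for some such $x_0$ and $a$, and some $m>0$,
    $$
        f(x_0)-\inf f+m<g(x_0)-g(a),
    $$
    where $g(x_0)=+\infty$ is allowed. Add constants to $f$ and $g$ so that $\inf f=m$ and $g(a)=0$. Then $f(x_0)<rg(x_0)$ for some $r\in(0,1)$, so the set
    $$
        A:=\{x\in\dom s:\ f(x)<rg(x)\}
    $$
    is non-empty by Lemma~\ref{lem:start}. The function
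    $$
        V(x):=f(x)+s(x)\rho(x,a)
    $$
    is finite and positive on $A$. Fix $x\in A$ with $V(x)<\inf_A V+(1-r)m$.

    From \eqref{eq:cone} with $y=a$ we get
    \begin{equation}\label{eq:gap}
        s(x)\rho(x,a)\ge g(x)>f(x)/r>m.
    \end{equation}
    In particular, $\la:=rs(x)>0$. Let $y$ satisfy \eqref{eq:evp} for these $x$ and $\la$. Then $y\in A$, because $s(y)\le\la$ and, by \eqref{eq:cone},
    $$
        f(y)\le f(x)-\la\rho(x,y)<r\big(g(x)-s(x)\rho(x,y)\big)\le rg(y).
    $$
    But the triangle inequality, \eqref{eq:evp} and \eqref{eq:gap} give
    \begin{align*}
        V(y)&\le f(y)+\la\rho(x,y)+\la\rho(x,a)\le f(x)+rs(x)\rho(x,a)\\
            &=V(x)-(1-r)s(x)\rho(x,a)<V(x)-(1-r)m<\inf_A V,
    \end{align*}
    a contradiction.
\end{proof}

Finitely many steps of the same kind yield the localisation result \cite[Theorem~3]{IZ}.

\begin{theorem}\label{thm:loc}
    Under the assumptions of Theorem~\ref{thm:main}, let $\eps>0$ and $r\in(0,1)$. For every $x_0\in\dom\gs f$ there is $x\in\eps\Crit f$ such that
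    \begin{equation}\label{eq:loc}
        f(x)\le f(x_0)-\eps\rho(x,x_0)\quad\text{and}\quad (f-rg)(x)\le(f-rg)(x_0).
    \end{equation}
    Moreover,
    $$
        \inf_{\dom f}(f-rg)=\inf_{\eps\Crit f}(f-rg).
    $$
\end{theorem}
\begin{proof}
    Set $\la_n:=\max\{\eps,r^n\gs f(x_0)\}$ and fix $N\ge1$ with $\la_N=\eps$. For $0\le n<N$ obtain $x_{n+1}$ from $x_n$ by Proposition~\ref{pro:evp} with $\la=\la_{n+1}$. Then $\gs f(x_n)\le\la_n$ for $0\le n\le N$. Since $\la_{n+1}\ge\max\{\eps,r\la_n\}$, it follows from \eqref{eq:evp} and \eqref{eq:cone} that
    $$
        f(x_n)-f(x_{n+1})\ge\max\big\{\eps\rho(x_n,x_{n+1}),\ rg(x_n)-rg(x_{n+1})\big\}.
    $$
    Summation over $n<N$ gives \eqref{eq:loc} for $x:=x_N\in\eps\Crit f$.

    If $t\in\R$ exceeds $\inf_{\dom f}(f-rg)$, then Lemma~\ref{lem:start} with $h:=rg+t$ provides $x_0\in\dom\gs f$ with $(f-rg)(x_0)<t$. By \eqref{eq:loc}, $t$ also exceeds the infimum over $\eps\Crit f$. As $\eps\Crit f\subset\dom f$, the two infima are equal.
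\end{proof}

\section{Moreau-Rockafellar Theorem}\label{sec:mrt}

The theorem of Moreau and Rockafellar \cite{M,R} is deduced in \cite{IZ} from Theorem~\ref{thm:main} together with the maximal monotonicity of the subdifferential. We keep from there the idea of subtracting an affine minorant. By letting the minorant vary, we avoid maximal monotonicity.

Let $X$ be a Banach space and let $u:X\to\Ri$ be proper, convex and lower semicontinuous. For $x\in\dom u$ put
$$
    \partial u(x):=\{p\in X^*:\ u(y)\ge u(x)+p(y-x),\ \forall y\in X\},
$$
and let $\partial u(x):=\varnothing$ elsewhere. We need two consequences of Hahn-Banach Theorem. First, $u$ is the pointwise supremum of its continuous affine minorants \cite[Chapter~I, Proposition~3.1]{ET}. Second, $\partial(u+w)=\partial u+\partial w$ for every continuous convex $w:X\to\R$; this is the Sum Theorem \cite[Theorem~3.16]{Ph}.

\begin{theorem}[Moreau-Rockafellar]
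    Let $f,g:X\to\Ri$ be proper convex lower semicontinuous functions on a Banach space $X$, with $\partial g(x)\subset\partial f(x)$ for all $x\in X$. Then $f=g+c$ for some $c\in\R$.
\end{theorem}
\begin{proof}
    Let $\ell\le g$ be continuous and affine. Set $u:=g-\ell\ge0$ and $v:=f-\ell$, so that $\partial u\subset\partial v$.

    If $\la:=\gs u(x)$ is finite, then $x$ minimises $u+\la\|\cdot-x\|$, and the Sum Theorem provides $p\in\partial u(x)$ with $\|p\|\le\la$. Since $p\in\partial v(x)$, we get $\gs v(x)\le\la$. Hence Theorem~\ref{thm:main} applies with $u,v$ in place of $f,g$. As $\inf u\ge0$, it gives $v(x)\le u(x)+v(y)$, that is,
    $$
        f(x)+\ell(y)\le g(x)+f(y),\quad\forall x,y\in X.
    $$
    The supremum over $\ell$ yields $f(x)+g(y)\le g(x)+f(y)$. Exchanging $x$ and $y$, we see that in fact
    $$
        f(x)+g(y)=g(x)+f(y),\quad\forall x,y\in X.
    $$
    Fix $y\in\dom f$. Taking $x\in\dom g$ shows that $g(y)$ is finite, and $c:=f(y)-g(y)$ is the required constant.
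\end{proof}

\bigskip

\noindent\textbf{Appendix.}
We reproduce the classical proof of Proposition~\ref{pro:evp}, see \cite{E2}. For $z\in\dom f$ let
$$
    T(z):=\{w\in M:\ f(w)+\la\rho(z,w)\le f(z)\}.
$$
This is a closed subset of $M$ which contains $z$ and lies in $\dom f$. By the triangle inequality, $T(w)\subset T(z)$ whenever $w\in T(z)$.

Starting from $z_0:=x$, choose $z_{n+1}\in T(z_n)$ with $f(z_{n+1})\le\inf_{T(z_n)}f+2^{-n}$. Every $w\in T(z_{n+1})\subset T(z_n)$ satisfies
$$
    \la\rho(z_{n+1},w)\le f(z_{n+1})-f(w)\le2^{-n}.
$$
So the diameters of the nested closed sets $T(z_n)$ tend to zero, and by completeness their intersection is a single point $y$. The inclusion $y\in T(x)$ is the second inequality in \eqref{eq:evp}. Also $T(y)\subset\bigcap_n T(z_n)=\{y\}$, so $f(y)<f(w)+\la\rho(y,w)$ for all $w\neq y$, which gives the first.

\end{document}
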